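\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\BC}{\mathbb{C}}
\newcommand{\BD}{\mathbb{D}}
\newcommand{\BL}{\mathbb{L}}
\newcommand{\BP}{\mathbb{P}}
\newcommand{\BT}{\mathbb{T}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\CE}{\mathcal{E}}
\newcommand{\CF}{\mathcal{F}}
\newcommand{\CG}{\mathcal{G}}
\newcommand{\CL}{\mathcal{L}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CQ}{\mathcal{Q}}
\newcommand{\CW}{\mathcal{W}}
\newcommand{\FH}{\mathfrak{H}}
\newcommand{\FM}{\mathfrak{M}}
\newcommand{\FP}{\mathfrak{P}}
\newcommand{\FU}{\mathfrak{U}}
\newcommand{\FX}{\mathfrak{X}}
\newcommand{\FZ}{\mathfrak{Z}}
\newcommand{\Ft}{\mathfrak{t}}
\newcommand{\pt}{\mathsf{p}}
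\newcommand{\ch}{\operatorname{ch}}
\newcommand{\td}{\operatorname{td}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Stab}{\operatorname{Stab}^{\dagger}}
\newcommand{\RHom}{R\mathcal{H}om_{\pi}}
\newcommand{\red}{\mathrm{red}}
\newcommand{\rel}{\mathrm{rel}}

\title{Descendent Integrals on $K3$ Surfaces\\ for Arbitrary Mukai Vectors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Oberdieck showed that descendent integrals over compact moduli spaces of stable sheaves on a $K3$ surface can be computed on the Hilbert scheme of points. We prove this for semistable sheaves, with no condition on the Mukai vector or on the polarization. In particular, the integrals do not depend on the divisibility of the Mukai vector. The main step is a Riemann--Roch formula for the moduli stack, which holds for Bridgeland stability as well. We deduce a Verlinde formula for the singular moduli spaces, the G\"ottsche--Kool formula for all Mukai vectors of positive rank, and a multiple cover formula for Vafa--Witten invariants with descendent insertions.
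\end{abstract}

\section{Introduction}

\subsection{Descendent integrals}\label{sec:intro}
Let $S$ be a complex projective $K3$ surface, let $H$ be any ample divisor, and let $v\in\Lambda=H^*(S,\BZ)$ be the Mukai vector of any non-zero coherent sheaf. We write $(\,,)$ for the Mukai pairing and set
\[ n=\tfrac12(v,v)+1. \]
Let $\FM=\FM_H(v)$ be the stack of Gieseker semistable sheaves with Mukai vector $v$, with universal sheaf $\CF$ and projection $\pi\colon\FM\times S\to\FM$. The descendents are the classes
\[ \tau_k(\gamma)=\pi_*\big(\ch_k(\CF)\,\gamma\big),\qquad \gamma\in H^*(S,\BC). \]
A polynomial $D$ in the descendents has \emph{weight zero} if it is formally unchanged when $\CF$ is twisted by a line bundle on $\FM$. Examples are the descendents of a normalized universal sheaf, and the Chern classes of the virtual tangent bundle $T=2-\RHom(\CF,\CF)$, which has rank $2n$.

In the presence of strictly semistable sheaves one integrates by means of pairs, following Mochizuki \cite{Mo} and Joyce \cite{Jo}. Fix $m\gg0$, so that all $F\in\FM$ are $m$-regular and $V=\pi_*\CF(mH)$ is a vector bundle of rank $d>0$. Let $P=P(v)$ be the projective scheme \cite{LP,JS} of pairs $(F,s)$, where $F\in\FM$ and $s\in H^0(F(mH))$ is a non-zero section which lies in no proper subsheaf with the reduced Hilbert polynomial of $F$. It carries a reduced virtual class of dimension $2n+d-1$ and the vector bundle $T_\rel=V/\CO s$. For $D$ of weight zero one puts
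\begin{equation}\label{eq:def}
\int_{\FM}D=\frac1d\int_{[P]^\red}c_{d-1}(T_\rel)\,D .
\end{equation}
If all semistable sheaves are stable, then $P$ is a $\BP^{d-1}$-bundle over the smooth moduli space, and \eqref{eq:def} is the ordinary integral.

By Witt's theorem there is an isometry $g$ of $\Lambda_\BC$ which takes $v$ to $(1,0,1-n)$, the Mukai vector of the Hilbert scheme $S^{[n]}$. It transforms $D$ into a polynomial $gD$ in the descendents of $S^{[n]}$, and it preserves the Chern classes of $T$, see Section~\ref{sec:basic}. For $n<0$ we let $S^{[n]}$ be empty.

\begin{thm}\label{thm:main}
For all $v$, $H$ and $g$ as above, and all $D$ of weight zero,
\[ \int_{\FM_H(v)}D=\int_{S^{[n]}}gD . \]
\end{thm}

For primitive $v$ and $v$-generic $H$ this is the main result of Oberdieck \cite{Ob}, which is based on Markman's monodromy operators \cite{Ma2}. We use that case as an input. Together with \cite[Theorem~2.9]{Ob}, Theorem~\ref{thm:main} shows for $(v,v)>0$ that an integral of normalized descendents depends on $v$ and on the insertions only through their Mukai pairings. Deformations and derived equivalences preserve the divisibility of $v$, so they cannot by themselves give this statement.

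Some invariants were already known to be insensitive to divisibility. Thomas \cite{Th} proved this for the instanton contribution to the refined Vafa--Witten invariant, which is a virtual $\chi_y$-genus. Perego and Rapagnetta \cite{PR} proved it for the Fujiki constant of the singular moduli spaces. Oberdieck and Pandharipande \cite{OP} use a universality statement of the same kind for Hilbert schemes of curves. In positive rank, Mochizuki's formula \cite{Mo} gives a different reduction of \eqref{eq:def}, to residues of integrals over products of Hilbert schemes.

\subsection{Riemann--Roch on the moduli stack}
We deduce Theorem~\ref{thm:main} from a statement which involves no auxiliary pairs. Give $\FM$ its reduced derived structure, in which the obstruction spaces are the traceless parts $\Ext^2(F,F)_0$. Then a perfect complex $\CE$ has an Euler characteristic $\chi(\FM,\CE)$. We call a $K$-theory class \emph{tautological} if it is obtained from $\CF$ by the standard operations listed in Section~\ref{sec:basic}. These notions also make sense on the stack $\FM_\sigma(v)$ of semistable objects of a fixed phase, for $\sigma$ in Bridgeland's component $\Stab(S)$ \cite{Br} and any non-zero algebraic class $v\in\Lambda$.

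\begin{thm}\label{thm:RR}
Let $\FM$ be any of the stacks $\FM_H(v)$ or $\FM_\sigma(v)$. For every tautological class $\CE$ of weight zero,
\[ \chi(\FM,\CE)=\int_{S^{[n]}}g(\ch\CE)\,\td\big(S^{[n]}\big). \]
\end{thm}

For $G\in K(S)$ let $\lambda(G)=\det\RHom(G,\CF)$.

\begin{cor}\label{cor:Verlinde}
Let $n\geq0$ and let $x=v(G)$ be orthogonal to $v$. Then
\[ \chi\big(\FM,\lambda(G)\big)=\binom{\frac12(x,x)+n+1}{n}. \]
If $(v,v)>0$ and $H$ is $v$-general as in \cite{KLS}, this number is the Euler characteristic of the line bundle $\lambda(G)$ on the coarse moduli space $M_H(v)$.
\end{cor}

In the last case $M_H(v)$ is singular unless $v$ is primitive. For $v=2v_0$ with $(v_0,v_0)=2$ we obtain the Riemann--Roch polynomial of O'Grady's tenfold, which was found by R\'ios Ortiz \cite{RO}.

\subsection{Segre numbers}
Assume that $\rho=\rk(v)>0$, and let $\pt\in H^4(S,\BZ)$ be the point class. Following \cite{GK}, write formally $\overline\CF=\CF\otimes\det(\CF)^{-1/\rho}$ and set
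\[ \alpha_\FM=-\ch\big(R\pi_*(\alpha\otimes\overline\CF)\big),\qquad \mu(\gamma)=-\pi_*\big(\ch_2(\overline\CF)\,\gamma\big) \]
for a topological $K$-theory class $\alpha$ and $\gamma\in H^*(S)$.

\begin{cor}\label{cor:Segre}
Let $v(\alpha)=(a_0,a_1,a_2)$, and let $\beta$ be the rational $K$-theory class with $v(\beta)=(a_0/\rho,a_1,\rho a_2)$. For every $H$, every $L\in H^2(S)$ and every $u\in\BC$,
\[ \int_{\FM_H(v)}c(\alpha_\FM)\,e^{\mu(L)+u\mu(\pt)}=\int_{S^{[n]}}c(\beta_{S^{[n]}})\,e^{\mu(L)+u\rho\,\mu(\pt)} . \]
\end{cor}

In the stable case this identity was conjectured by G\"ottsche and Kool \cite[Conjecture~5.1]{GK} and proved in \cite[Theorem~1.2]{Ob}. The closed formula for the Segre numbers in \cite[Corollary~1.3]{Ob} is an evaluation of the right hand side, so it now holds for all Mukai vectors of positive rank.

\subsection{Multiple covers}
The divisibility of $v$ does become visible on the threefold $S\times\BC$. Let $\mathsf{VW}_v(D)$ be the Vafa--Witten invariant \cite{TT} with a weight zero insertion $D$. It is defined by $\BC^*$-localization, see Section~\ref{sec:VW}, and $t$ denotes the equivariant parameter. Let $D^{(k)}$ be obtained from $D$ by the substitution
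\[ \ch(\CF)\longmapsto\big(1+e^{-t}+\dots+e^{-(k-1)t}\big)\ch(\CF). \]

\begin{thm}\label{thm:VW}
For $k\mid v$ let $n_k=(v,v)/2k^2+1$, and let $g_k$ be an isometry with $g_k(v/k)=(1,0,1-n_k)$. Then
\[ \mathsf{VW}_v(D)=\sum_{k\mid v}\frac1{k^2}\int_{S^{[n_k]}}g_kD^{(k)}\cdot\sum_i c_i\big(S^{[n_k]}\big)(kt)^{2n_k-i}. \]
\end{thm}

For $D=1$ the right hand side is $\sum_{k\mid v}k^{-2}e(S^{[n_k]})$. This is the formula conjectured by Toda \cite{To2} and proved by Maulik and Thomas \cite{MT}, see also \cite{TT,Th}.

\subsection{Plan}
Theorems~\ref{thm:RR} and~\ref{thm:main} are proved in Section~\ref{sec:univ}. We first show that unstable strata do not contribute to Euler characteristics. We may therefore work with slope semistable sheaves, where modifications at a point lead from $v$ to a primitive vector. Section~\ref{sec:appl} contains the applications.

The tools are not new. That a second trace kills reduced wall-crossing terms is familiar from \cite{Mo,Jo}. Non-abelian localization is due in the form we need to Halpern-Leistner \cite{HL1,HL4}, and Karpov and Moreira \cite{KM} have based a wall-crossing theory on it. The correspondence given by modification at a point is the one used in \cite{EGL,Ne}.

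\section{Universality for semistable sheaves}\label{sec:univ}

\subsection{Basic definitions}\label{sec:basic}
The Mukai pairing is $(x,y)=-\int_Sx^\vee y$, where $\vee$ changes the sign on $H^2(S)$. Fix a non-zero algebraic class $v\in\Lambda$. Let $\BD_v$ be the polynomial algebra on symbols $b_k(x)$ of degree $k\geq1$, which are linear in $x\in\Lambda_\BC$, and let $\widehat\BD_v$ be its completion. Put $b_0(x)=-(x,v)$ and $b(x)=\sum_{k\geq0}b_k(x)$. On a family $\CF$ with Mukai vector $v$ we evaluate these symbols by
\[ b(x)=\pi_*\big(\ch(\CF)\sqrt{\td_S}\;x^\vee\big). \]
Thus $\BD_v$ is the algebra of polynomials in the descendents.

Twisting $\CF$ by a line bundle with first Chern class $\ell$ multiplies $b(x)$ by $e^\ell$. So the weight zero subalgebra $\BD_v^0$ is the kernel of the derivation $\partial b_k(x)=b_{k-1}(x)$. If $b_0(y)=1$, then $\partial b_1(y)=1$, and therefore
\begin{equation}\label{eq:gen}
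\BD_v^0\ \text{ is generated by the homogeneous components of the series }\ b(x)e^{-b_1(y)}.
\end{equation}
For $y=-v/(v,v)$ these series are the classes $B(x)$ of \cite{Ma2,Ob}.

Let $S'$ be a second $K3$ surface. An isometry $g\colon\Lambda_\BC\to H^*(S',\BC)$ with $g(v)=v'$ induces an isomorphism
\[ g\colon\ \BD_v\to\BD_{v'},\qquad b_k(x)\mapsto b_k(gx), \]
which commutes with $\partial$. For an orthonormal basis $e_i$ of $\Lambda_\BC$, the Grothendieck--Riemann--Roch formula gives
\[ \ch(T)=2+\sum_{i,k,l}(-1)^kb_k(e_i)\,b_l(e_i). \]
Hence $g$ preserves all characteristic classes of $T$.

A \emph{tautological class} on $\FM\times S^k$ is an expression formed from the pullbacks $\CF_1,\dots,\CF_k$ of the universal object and from classes in the Grothendieck groups $K(S^j)$. The allowed operations are products, duals, symmetric powers, determinants, pullback and pushforward along the projections which forget copies of $S$, and sums and differences of expressions of equal weight. Here the weight is that of the scalar automorphisms, so that $\CF$ has weight one. Grothendieck--Riemann--Roch assigns to each expression $\CE$ a formal Chern character
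\[ \ch\CE\in\widehat\BD_v\otimes H^*(S^k). \]
If $\CE$ has weight $w$, then $\partial\ch\CE=w\ch\CE$. Unless we say otherwise, $k=0$.

\subsection{The stable case}
Choose $g$ with $g(v)=(1,0,1-n)$ and define
\[ I_v(D)=\int_{S^{[n]}}gD,\qquad D\in\BD_v^0. \]
This functional vanishes outside degree $2n$, so it extends to the completion.

\begin{prop}[Markman, Oberdieck]\label{prop:stable}
\leavevmode
\begin{enumerate}
\item[$(a)$] $I_v$ does not depend on $g$. For every isometry $h\colon\Lambda_\BC\to H^*(S',\BC)$ with $h(v)=v'$ we have $I_{v'}(hD)=I_v(D)$.
\item[$(b)$] If $v$ is primitive of positive rank, $H$ is $v$-generic and the moduli space $M=M_H(v)$ is fine, then $\int_MD=I_v(D)$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $M$, $M'$ be two moduli spaces as in $(b)$, and let $h$ be a complex isometry which matches their Mukai vectors. Both parts follow once we know that $\int_MD=\int_{M'}hD$.

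For $n\geq2$, \cite[Theorem~2.4 and Corollary~2.8]{Ob} provide a ring isomorphism $H^*(M,\BC)\to H^*(M',\BC)$ which preserves integrals and sends $B(x)$ to $B(hx)$. We conclude by \eqref{eq:gen}. For $n=0$ both spaces are points, and for $n<0$ both are empty.

For $n=1$ both spaces are $K3$ surfaces, and by Mukai's theorem $x\mapsto b(x)\sqrt{\td_M}$ is an isometry $\Lambda_\BC\to H^*(M,\BC)$ which takes $v$ to the point class. So $h$ induces an isometry $H^*(M,\BC)\to H^*(M',\BC)$ which preserves point classes. It sends $1$ to an isotropic vector of rank one, that is, to some $e^\ell$. Hence it equals $e^\ell\varphi$, where $\varphi$ is a graded ring isomorphism preserving integrals. We get $b(hx)=e^\ell\varphi(b(x))$, and the factor $e^\ell$ has no effect in weight zero.
\end{proof}

\subsection{Unstable strata}
We recall the reduced derived structure from \cite{STV}. Each component of the derived Picard scheme of $S$ is isomorphic to $\operatorname{Spec}\BC[\epsilon]$, with $\epsilon$ in degree $-1$. The determinant maps the derived stack of perfect complexes to the derived Picard scheme, and on obstruction spaces it induces the trace
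\[ \Ext^2(F,F)\to H^2(\CO_S)=\BC . \]
The trace is dual to $\BC\to\End(F)$, so it is surjective for $F\neq0$. The \emph{reduced stack} is the derived fibre of the determinant over the point $c_1(v)$. It is quasi-smooth at every $F\ne0$ with $\Ext^{<0}(F,F)=0$. All our moduli stacks are open in this quasi-smooth locus. The scheme $P$ is open in the total space of $V$ over $\FM$. This gives $P$ a quasi-smooth structure with virtual tangent bundle $T_P=T+T_\rel$, and $[P]^\red$ is its virtual class.

We use the language of $\Theta$-stratifications \cite{HL2}. A stratum is a union of components of the stack of filtered objects, which is embedded as a closed substack in the complement of the more unstable strata. Its centre is the corresponding stack of graded objects. A $\Theta$-stratification of the classical truncation induces one of the derived stack \cite{HL3}, and the cotangent complex of a centre is the weight zero part of the ambient cotangent complex.

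\begin{thm}[{Halpern-Leistner \cite[Section~5]{HL1}, \cite{HL4}}]\label{thm:HL}
Let $\FX$ be a quasi-smooth derived stack of finite type over $\BC$ with affine diagonal. Let a $\Theta$-stratification be given, with open part $\FX^{ss}$ and centres $\FZ_\alpha$. Assume that the classical truncations of $\FX^{ss}$ and of the $\FZ_\alpha$ have proper good moduli spaces. Then $R\Gamma(\FX,\CE)$ is finite-dimensional for every perfect complex $\CE$, and
\[ \chi(\FX,\CE)=\chi(\FX^{ss},\CE)+\sum_\alpha(-1)^{\rk\BL^+}\chi\Big(\FZ_\alpha,\ \CE\otimes\Sym\big(\BL^-\oplus(\BL^+)^\vee\big)\otimes\det(\BL^+)^{-1}\Big), \]
where $\BL^\pm$ are the parts of positive and negative weight of $\BL_\FX|_{\FZ_\alpha}$.
\end{thm}

In each summand only the weight zero part of the complex contributes, and that part is perfect. In our situation all summands vanish.

\begin{lemma}\label{lem:vanish}
In the setting of Theorem~$\ref{thm:HL}$, assume that $\FX$ has a smooth morphism to the quasi-smooth locus of the reduced stack. Assume also that the graded object $F=\bigoplus F_i$ underlying any point of a centre has at least two non-zero summands. Then $\chi(\FX,\CE)=\chi(\FX^{ss},\CE)$.
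\end{lemma}

\begin{proof}
Let $\FZ$ be a connected component of a centre. The obstruction space of $\FX$ is $\Ext^2(F,F)_0$, so that of $\FZ$ is the kernel of the sum of the traces
\[ \bigoplus_i\Ext^2(F_i,F_i)\to\BC . \]
The determinant of one non-zero summand $F_j$ defines a morphism $\FZ\to\operatorname{Spec}\BC[\epsilon]$. On obstruction spaces it induces the trace of $F_j$. This is surjective on the above kernel, because there is a second non-zero summand. Hence the derived fibre $i\colon\FZ_0\to\FZ$ over the closed point is quasi-smooth.

It follows that $\CO_{\FZ_0}$ has finitely many non-zero cohomology sheaves. They are coherent on the classical truncation of $\FZ$, which has a proper good moduli space. So $R\Gamma(\FZ_0,i^*\CG)$ is finite-dimensional for every perfect complex $\CG$ on $\FZ$. The triangle $\BC[1]\to\BC[\epsilon]\to\BC$ pulls back to a triangle
\[ i_*\CO_{\FZ_0}[1]\to\CO_\FZ\to i_*\CO_{\FZ_0}. \]
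Therefore $\chi(\FZ,\CG)=0$.
\end{proof}

For $\rk(v)>0$ let $\FU_H(v)$ be the reduced stack of slope semistable torsion-free sheaves. It is of finite type.

\begin{prop}\label{prop:indep}
Let $\CE$ be a tautological class. The number $\chi_v(\CE)=\chi(\FM_\sigma(v),\CE)$ is defined and independent of $\sigma\in\Stab(S)$. For every $H$ it equals $\chi(\FM_H(v),\CE)$ if $v$ is the class of a sheaf, and it equals $\chi(\FU_H(v),\CE)$ if $\rk(v)>0$.
\end{prop}

\begin{proof}
The choice of the phase is irrelevant, since the shift $[2]$ does not change the $K$-theory class of $\CF$. The stacks $\FM_\sigma(v)$ are of finite type \cite{To1}. If the central charge of $\sigma$ is rational, they have proper good moduli spaces \cite[Section~7]{AHH}, and Harder--Narasimhan filtrations define a $\Theta$-stratification \cite{HL2,HL3}.

Fix $\sigma_0$. If its central charge vanishes on $v$, then $\FM_\sigma(v)$ is empty for all $\sigma$ near $\sigma_0$, by the support property. Otherwise we use the local finiteness of walls \cite[Section~9]{Br}. It shows that for $\sigma$ near $\sigma_0$, the stack $\FM_{\sigma_0}(v)$ is the union of $\FM_\sigma(v)$ and finitely many Harder--Narasimhan strata for $\sigma$. Classically, the centres are products of at least two stacks $\FM_\sigma(v_i)$. By Lemma~\ref{lem:vanish} the Euler characteristic at $\sigma_0$ is defined, and it agrees with that at all nearby rational $\sigma$. Since rational points are dense, the Euler characteristic is locally constant on the connected manifold $\Stab(S)$.

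After a twist by a multiple of $H$, the stack $\FM_H(v)$ equals $\FM_\sigma(v)$ for $\sigma$ near the large volume limit. See \cite[Section~14]{Br} and \cite[Section~6]{To1}, where torsion sheaves are included. This gives the second claim. Finally, the Harder--Narasimhan filtration for Gieseker stability defines a $\Theta$-stratification of $\FU_H(v)$ \cite{Ni}. Its open part is $\FM_H(v)$, and its centres are classically products of at least two stacks $\FM_H(v_i)$. So Lemma~\ref{lem:vanish} applies again.
\end{proof}

\subsection{Modifications at a point}
Let $\CW=[W_1\to W_0]$ be a complex of vector bundles in degrees $-1,0$, of rank $w\in\BZ$. The derived projectivization $q\colon\BP(\CW)\to\FX$ parametrizes maps $\CW\to\CO(1)$ to a line bundle which are non-zero at every point. It is the derived zero locus of $W_1\to\CO(1)$ on $\BP(W_0)$. Pushing forward the Koszul complex, we find in $K$-theory
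\begin{equation}\label{eq:push}
Rq_*\CO(j)=\Sym^j\CW+(-1)^{w-1}\big(\Sym^{-j-w}\CW\otimes\det\CW\big)^\vee,
\end{equation}
where negative symmetric powers are zero.

Let $r=\rk(v)>0$ and fix a point $o\in S$. Let $\FH$ be the derived stack of triangles
\begin{equation}\label{eq:hecke}
\CF'\to\CF\to\CL\boxtimes\CO_o ,
\end{equation}
in which $\CF$ is a family in $\FU_H(v)$, $\CL$ is a line bundle on the base, and the second map is non-zero on every fibre. We describe $\FH$ in two ways, as in \cite{Ne}.

A bounded family of torsion-free sheaves on $S$ has a two-term resolution by vector bundles, and hence so does its derived restriction $\CF_o$ to the point $o$. The second map in \eqref{eq:hecke} is the same as a map $\CF_o\to\CL$. This gives
\[ q\colon\ \FH=\BP(\CF_o)\to\FU_H(v). \]
The triangle is equally determined by $\CF'$ and the connecting map $\CL\boxtimes\CO_o\to\CF'[1]$. By duality, the latter is a map $(\CF'_o)^\vee[1]\to\CL^{-1}$. An extension of $\CO_o$ by a torsion-free sheaf $F'$ is torsion-free if and only if it does not split, and in that case it is slope semistable if and only if $F'$ is. Moreover $\det\CF\cong\det\CF'$, so the reduced structures on the two sides agree. This gives
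\[ q'\colon\ \FH=\BP\big((\CF'_o)^\vee[1]\big)\to\FU_H(v-\pt),\qquad \CO(1)=\CL^{-1}. \]
By \eqref{eq:push} we have
\begin{equation}\label{eq:Q}
Rq_*\CO=\CO,\qquad Rq'_*\CL^j=\CQ_j,
\end{equation}
where $\CQ_j$ is a tautological class of weight $j$. Since $\ch(\CF'_o)=b(\pt)$, the formal Chern character of $\CQ_j$ is a series in the $b_k(\pt)$ which depends only on $r$ and $j$.

Now let $\CE$ be a tautological class of weight zero for $v$. Substitute $\CF=\CF'+\CL\boxtimes\CO_o$ and expand, using the addition formulas for symmetric powers and determinants. We obtain a finite sum
\[ q^*\CE=\sum_jq'^*\CE_j\cdot\CL^j, \]
where $\CE_j$ is a tautological class of weight $-j$ for $v-\pt$. The same expansion applies to formal Chern characters. In other words, the homomorphism
\[ \iota\colon\ \widehat\BD_v\to\widehat\BD_{v-\pt}[[\ell]],\qquad b(x)\mapsto b(x)-(x,\pt)\,e^\ell \]
satisfies
\begin{equation}\label{eq:formal}
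\iota(\ch\CE)=\sum_j\ch(\CE_j)\,e^{j\ell}.
\end{equation}
Put $\CE'=\sum_j\CE_j\CQ_j$. It is a tautological class of weight zero for $v-\pt$.

\begin{prop}\label{prop:hecke}
We have
\[ \chi_v(\CE)=\chi_{v-\pt}(\CE')\qquad\text{and}\qquad I_v\big(\ch\CE\cdot\td T\big)=I_{v-\pt}\big(\ch\CE'\cdot\td T\big). \]
\end{prop}

\begin{proof}
By Proposition~\ref{prop:indep}, \eqref{eq:Q} and the projection formula, both sides of the first equation equal $\chi(\FH,q^*\CE)$.

For the second equation we move to a surface on which both moduli spaces are smooth. Write $v=(r,c,v_2)$. Let $S'$ be an elliptic $K3$ surface with a section $\Sigma$ and fibre class $f$, and put
\[ c'=\Sigma+\big(\tfrac12c^2+1\big)f,\qquad v'=(r,c',v_2). \]
Then $c'^2=c^2$ and $c'\cdot f=1$. The pairs $(v,\pt)$ and $(v',\pt)$ have the same Gram matrix, and it is non-degenerate. By Witt's theorem there is an isometry $h\colon\Lambda_\BC\to H^*(S',\BC)$ with $h(v)=v'$ and $h(\pt)=\pt$. It commutes with $\iota$ and preserves the series $\ch\CQ_j$.

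Adding a multiple of $f$ to an ample class, we find an ample $H'$ with $c'\cdot H'\equiv1\pmod r$. Slope semistable sheaves of class $v'$ or $v'-\pt$ are then slope stable. They form smooth projective fine moduli spaces $M$ and $M'$, possibly empty, which do not change when $H'$ is perturbed to a generic polarization. After removing the scalar automorphisms, the stack $\FH$ for $(S',v')$ becomes a projective quasi-smooth scheme $Y$ with maps $q\colon Y\to M$ and $q'\colon Y\to M'$.

Let $\zeta\in H_*(Y)$ be the image of $\sum_i(-1)^i\mathcal H^i(\CO_Y)$ under the Riemann--Roch transformation \cite[Theorem~18.3]{Fu}, and let $\ell=c_1(\CL)$. From \eqref{eq:Q} we get
\[ q_*\zeta=\td(M)\cap[M],\qquad q'_*\big(e^{j\ell}\cap\zeta\big)=\ch(\CQ_j)\td(M')\cap[M']. \]
Applying $h$ to \eqref{eq:formal} gives $q^*h(\ch\CE)=\sum_jq'^*h(\ch\CE_j)\,e^{j\ell}$ in $H^*(Y,\BC)$. We evaluate both sides on $\zeta$ and obtain
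\[ \int_Mh(\ch\CE)\td(M)=\int_{M'}h(\ch\CE')\td(M'). \]
By Proposition~\ref{prop:stable} this is the second equation.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:RR}}
By Proposition~\ref{prop:indep} we have to show that
\begin{equation}\label{eq:RR}
\chi_v(\CE)=I_v\big(\ch\CE\cdot\td T\big)\quad\text{for all tautological $\CE$ of weight zero.}
\end{equation}

Suppose first that $v=(r,c,v_2)$ has positive rank. If $\gcd(r,v_2)=1$, we compute $\chi_v$ with a $v$-generic polarization. The stack is then $M\times B\mathbb G_m$ for a smooth projective fine moduli space $M$. So \eqref{eq:RR} follows from Hirzebruch--Riemann--Roch and Proposition~\ref{prop:stable}. In general there is $k\geq0$ with $\gcd(r,v_2-k)=1$. By Proposition~\ref{prop:hecke}, the statement \eqref{eq:RR} for $v-\pt$ implies it for $v$, and we apply this $k$ times.

For the remaining vectors, let $\Phi$ be the shift $[1]$, the tensor product with a line bundle, or the spherical twist in $\CO_S$. These autoequivalences preserve $\Stab(S)$ \cite{Br,Ha}. In $K$-theory they send $\CF$ to $-\CF$, to $\CF\otimes L$, and to $\CF-\pi^*R\pi_*\CF$ respectively. Hence on the derived Picard scheme they act by inversion, by a translation, and trivially. So $\Phi$ induces an isomorphism of reduced stacks
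\[ \FM_\sigma(v)\cong\FM_{\Phi\sigma}(\Phi v). \]
By the same formulas, this isomorphism carries a tautological class $\CE$ to a tautological class with formal Chern character $\Phi(\ch\CE)$, where $\Phi$ acts as an isometry of $\Lambda$. By Proposition~\ref{prop:stable}$(a)$, the statements \eqref{eq:RR} for $v$ and for $\Phi v$ are equivalent.

If $r<0$, we shift. If $r=0$, we tensor with a line bundle to arrange $v_2\neq0$. The spherical twist then produces a vector of rank $-v_2\neq0$. \qed

\subsection{Proof of Theorem~\ref{thm:main}}
We prove the following more precise statement. Theorem~\ref{thm:main} is the case $j=d-1$.

\begin{thm}\label{thm:pairs}
For all $D\in\BD_v^0$,
\[ \int_{[P]^\red}c_j(T_\rel)\,D=\begin{cases}d\cdot I_v(D)&\text{if }j=d-1,\\ 0&\text{otherwise.}\end{cases} \]
\end{thm}

The first lemma says that $P$ behaves like a projective bundle over $\FM$.

\begin{lemma}\label{lem:bundle}
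Let $\CE$ be tautological of weight zero and let $0\leq j<d$. Then
\[ \chi\big(P,\CE\otimes\wedge^jT_\rel^\vee\big)=(-1)^j\chi(\FM,\CE). \]
\end{lemma}

\begin{proof}
Let $\FX\to\FM$ be the bundle of lines in $V$. It contains $P\times B\mathbb G_m$ as an open substack, and $T_\rel$ extends to $\FX$ as the relative tangent bundle. The formula holds with $\FX$ in place of $P$, by the cohomology of projective space. It remains to find a $\Theta$-stratification of $\FX$ with open part $P\times B\mathbb G_m$ to which Lemma~\ref{lem:vanish} applies.

The semistable sheaves with the reduced Hilbert polynomial of $v$ form, together with $0$, an abelian category $\mathcal A$ of finite length. For a point $(F,l)$ of $\FX$, let $F_1\subset F$ be the smallest subobject in $\mathcal A$ with $l\subset H^0(F_1(mH))$. The point lies in $P\times B\mathbb G_m$ if and only if $F_1=F$.

For $0<a<d$ let $\mathfrak Q_a$ be the classical stack of triples $(F,l,G)$, where $G\subset F$ lies in $\mathcal A$, $\chi(G(mH))=a$ and $l\subset H^0(G(mH))$. It is closed in a relative Quot scheme, hence proper over $\FX$. Therefore the locus $\FX_a\subset\FX$ where $\chi(F_1(mH))\geq a$ is open.

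Over $\FX_a$ we must have $G=F_1$. The relative tangent space of $\mathfrak Q_a$ at such a point consists of the maps $F_1\to F/F_1$ which kill $l$, and these vanish by the minimality of $F_1$. So $\mathfrak Q_a|_{\FX_a}\to\FX_a$ is a closed immersion. Its source is a union of components of the stack of filtered objects of $\FX_a$, namely of the two-step filtrations $(G,l)\subset(F,l)$ with $\chi(G(mH))=a$. It is thus a $\Theta$-stratum. Classically, its centre is a finite disjoint union of stacks
\[ P(v_1)\times B\mathbb G_m\times\FM_H(v-v_1),\qquad v_1\neq0,v. \]
These have proper good moduli spaces, and both summands of $F_1\oplus F/F_1$ are non-zero.
\end{proof}

Tautological classes are built from algebraic classes on the powers of $S$, while descendents may have transcendental insertions. The second lemma closes this gap.

\begin{lemma}\label{lem:dense}
Let $Z\in H_*(P,\mathbb Q)$ be the class of an algebraic cycle, not necessarily homogeneous. Put $\phi(D)=\int_ZD-I_v(D)$. If $\phi(\ch\CE\cdot\td T)=0$ for all tautological $\CE$ of weight zero, then $\phi=0$ on $\BD_v^0$.
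\end{lemma}

\begin{proof}
Put $\phi'(D)=\phi(D\cdot\td T)$. This functional vanishes in large degrees. Since $\td T$ is invertible, it suffices to show that $\phi'=0$.

Let $a_1,\dots,a_k$ be non-zero integers with sum zero, and write $\Psi_a(\gamma)=\sum_ia^i\tau_i(\gamma)$. Define $\xi\in H^*(S^k,\BC)$ by
\[ \int_{S^k}\xi\cdot(\gamma_1\otimes\dots\otimes\gamma_k)=\phi'\big(\Psi_{a_1}(\gamma_1)\cdots\Psi_{a_k}(\gamma_k)\big). \]
We claim that $\xi$ is a linear combination of algebraic classes. The contribution of $Z$ is the pushforward of an algebraic cycle on $P\times S^k$. By Proposition~\ref{prop:stable}$(a)$, the contribution of $I_v$ is invariant under the complex orthogonal group of the transcendental lattice of $S$, because this group fixes $v$. By the first fundamental theorem of invariant theory, it is a polynomial in the diagonals and in algebraic classes of the factors. This proves the claim.

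Let $\psi^a$ denote the Adams operations, with $\psi^{-a}\CF=\psi^a\CF^\vee$. For $\CG\in K(S^k)$ the class
\[ R\pi_*\big(\CG\cdot\psi^{a_1}\CF_1\cdots\psi^{a_k}\CF_k\big) \]
is tautological of weight zero. Hence $\int\xi\cdot\ch(\CG)\td(S^k)=0$ for all $\CG$, so $\xi$ is numerically trivial. On a product of complex surfaces, numerical and homological equivalence coincide \cite{Kl}. Therefore $\xi=0$.

Put $b^a(x)=\sum_ia^ib_i(x)$. For a fixed $a\neq0$, the series $\Psi_a(\gamma)$ and the series $b^a(x)$ span the same space. We have thus shown that
\[ \phi'\big(b^{a_1}(x_1)\cdots b^{a_k}(x_k)\big)=0. \]
The left hand side is a polynomial in the $a_i$. So for $k\geq2$ it vanishes for all complex $a_i$ with sum zero.

Now let $a_1,\dots,a_k\in\BC$ be arbitrary with sum $a$, and choose $y$ with $b_0(y)=1$. Insert $N$ further factors $b^{-a/N}(y)$. As $N\to\infty$, their product converges in each degree to $e^{-ab_1(y)}$. Hence
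\[ \phi'\Big(\prod_{i=1}^kb^{a_i}(x_i)\,e^{-a_ib_1(y)}\Big)=0. \]
By \eqref{eq:gen}, the coefficients of these products as series in the $a_i$ span $\BD_v^0$.
\end{proof}

\begin{proof}[Proof of Theorem~$\ref{thm:pairs}$]
For $0\leq j<d$ let
\[ Z_j=(-1)^j\ch\big(\wedge^jT_\rel^\vee\big)\td(T_\rel)\cap[P]^\red. \]
By the virtual Riemann--Roch theorem \cite{CK,FG}, Lemma~\ref{lem:bundle} and Theorem~\ref{thm:RR}, the class $Z_j$ satisfies the hypothesis of Lemma~\ref{lem:dense}. So $\int_{Z_j}D=I_v(D)$. We multiply by $z^j$ and sum over $j$. In terms of the Chern roots $u_i$ of $T_\rel$, the result is
\[ \int_{[P]^\red}D\prod_{i=1}^{d-1}\Big(zu_i+(1-z)\frac{u_i}{1-e^{-u_i}}\Big)=\big(1+z+\dots+z^{d-1}\big)I_v(D). \]
For $0\leq j<d$, the degree $j$ part of the product has the form
\[ (1-z)^{d-1-j}\big(c_j(T_\rel)+O(1-z)\big). \]
We may assume that $D$ is homogeneous of degree $2n+d-1-j$. If $j<d-1$, then $I_v(D)=0$, and we divide by $(1-z)^{d-1-j}$. In all cases the claim follows by setting $z=1$.
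\end{proof}

As a consequence, Markman's operator extends to the semistable case. Let $R^*(\FM)$ be the image of $\BD_v^0$ in $H^*(\FM,\BC)$.

\begin{cor}
For $\FM=\FM_H(v)$ and $n\geq0$, the rule $D\mapsto gD$ defines a surjective ring homomorphism $R^*(\FM)\to H^*(S^{[n]},\BC)$ which preserves integrals.
\end{cor}

\begin{proof}
Descendents of weight zero generate $H^*(S^{[n]},\BC)$ \cite{Ma1}. If $D$ vanishes on $\FM$, then $\int_{S^{[n]}}gD\cdot gD'=0$ for all $D'$ by Theorem~\ref{thm:main}. So $gD=0$ by Poincar\'e duality.
\end{proof}

\section{Applications}\label{sec:appl}

\subsection{Proof of Corollary~\ref{cor:Verlinde}}
The line bundle $\lambda(G)$ has weight $-(x,v)=0$ and Chern character $e^{b_1(x)}$. For $n\geq1$, the class $b_1(gx)\in H^2(S^{[n]},\BC)$ has Beauville--Bogomolov square $(x,x)$. The formula therefore follows from Theorem~\ref{thm:RR} and the Riemann--Roch polynomial of $S^{[n]}$ \cite{EGL}.

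Let $(v,v)>0$ and let $H$ be $v$-general. By \cite{KLS}, the classical stack has dimension $(v,v)+1$. This is the virtual dimension of the quasi-smooth stack $\FM$, so $\FM$ is classical. The stable factors of a semistable sheaf have Mukai vectors proportional to $v$. Hence the stabilizers of closed points act trivially on $\lambda(G)$, and $\lambda(G)$ descends to the good moduli space $M_H(v)$, where it has the same cohomology. \qed

\subsection{Proof of Corollary~\ref{cor:Segre}}
Let $c=c_1(v)$. Since $c_1(\CF)=b_1(\pt)+c$, we have
\[ \overline b(x):=\pi_*\big(\ch(\overline\CF)\sqrt{\td_S}\;x\big)=b\big(x^\vee e^{c/\rho}\big)\,e^{-b_1(\pt)/\rho}. \]
This series has weight zero, and
\[ \alpha_\FM=-\overline b(v(\alpha)),\qquad\mu(L)=-\overline b_1(L),\qquad\mu(\pt)=-\overline b_2(\pt). \]
Consider the isometries $h(x_0,x_1,x_2)=(x_0/\rho,x_1,\rho x_2)$ and $g(x)=h(e^{-c/\rho}x)$. Then $g(v)=(1,0,1-n)$ and $g(\pt/\rho)=\pt$. It follows that $g$ sends $\overline b(x)$ to the series $\overline b(hx)$ of the Hilbert scheme. So it sends $\alpha_\FM$, $\mu(L)$, $\mu(\pt)$ to $\beta_{S^{[n]}}$, $\mu(L)$, $\rho\mu(\pt)$, and Theorem~\ref{thm:main} gives the claim. \qed

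\subsection{Proof of Theorem~\ref{thm:VW}}\label{sec:VW}
We first define the invariants, in a form which also covers rank zero. Let $\FP$ be the total space of $V$ over $\FM_H(v)$. The points of its $(-1)$-shifted cotangent bundle are triples $(F,s,\varphi)$ with
\[ \varphi\in\Ext^2(F,F)_0^\vee=\End(F)/\BC . \]
Let $N$ be the open locus where $s$ lies in no proper $\varphi$-invariant subobject of $F$ in $\mathcal A$. It is the moduli space of Joyce--Song pairs on $S\times\BC$ up to translation, as in \cite{TT}. Its stabilizers are trivial, so its self-dual tangent complex defines a symmetric obstruction theory.

Let $\BC^*$ scale $\varphi$ with character $\Ft$, and let $t=c_1(\Ft)$. In equivariant $K$-theory,
\begin{equation}\label{eq:TN}
T_N=T_\FP-\Ft\,T_\FP^\vee,\qquad T_\FP=V+1-\RHom(\CF,\CF).
\end{equation}
The fixed locus is projective, since it is closed in the space of pairs on $S\times\BP^1$. With $D$ evaluated equivariantly on $\CF$, we set
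\[ \mathsf{VW}_v(D)=\frac{(-1)^{d-1}}d\int_{[N^{\BC^*}]^{\mathrm{vir}}}\frac D{e(T_N^{\mathrm{mov}})}. \]

At a fixed point we have $F=F_0\oplus F_1\Ft^{-1}\oplus\dots\oplus F_{k-1}\Ft^{-(k-1)}$ with $F_{k-1}\neq0$. Stability says that $(F_0,s)$ is a stable pair and that the maps $\varphi\colon F_i\to F_{i+1}$ are surjective. Call the point \emph{uniform} if these maps are isomorphisms for $i<k-1$. This means that all $F_i$ have the same Mukai vector, so it is an open and closed condition.

We show that only uniform points contribute, by the argument of \cite{MT}. Let $\mathrm{pr}\in\End(F)$ be the projection onto $F_{k-1}$. Pairing with $\mathrm{pr}$ defines a cosection
\[ H^1(\BT_N)^{\mathrm{fix}}\to\Ext^2(F,F)_0\to\BC \]
of the obstruction sheaf of the fixed locus. Under the symmetry of the obstruction theory, it corresponds to the tangent vector which moves $\varphi$ in the direction $\mathrm{pr}$. So it can vanish only if
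\[ \psi\varphi-\varphi\psi=a-\mathrm{pr} \]
for some $a\in\BC$ and $\psi\in\End(F)$. We may assume that $\psi$ has degree $-1$. Using the surjectivity of $\varphi$, we find by induction that $\varphi\psi=ia$ on $F_i$ for all $i$, and that $\psi\varphi=(i+1)a$ on $F_i$ for $i<k-1$. On $F_{k-1}$ the equation reads $-(k-1)a=a-1$. Hence $a=1/k\ne0$, so $\varphi$ is injective on $F_i$ for $i<k-1$, and the point is uniform. On the other components the cosection is surjective, and their virtual classes vanish \cite{KL}.

The uniform locus with $k$ summands is isomorphic to $P=P(v/k)$. On it we have $\CF=q\CF_0$, where $q=1+\Ft^{-1}+\dots+\Ft^{-(k-1)}$. So $D$ restricts to $D^{(k)}$. The class $\RHom(\CF_0,\CF_0)$ is self-dual, and $(1-\Ft)qq^\vee=q-\Ft q^\vee$. Hence \eqref{eq:TN} becomes
\[ T_N=q\,(T_P-1)-\Ft q^\vee(T_P-1)^\vee+1-\Ft . \]
The fixed part is $T_P$. On a projective scheme the virtual class depends only on the $K$-theory class of the obstruction theory \cite{Si}, so the virtual class of this locus is $[P]^\red$. The moving part is
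\[ \sum_{i=1}^{k-1}\Big(\Ft^{-i}(T_P-1)-\Ft^i(T_P-1)^\vee\Big)-\Ft^kT_P^\vee+\Ft^k-\Ft . \]
Since $\rk(T_P-1)\equiv d/k\pmod2$, we get
\[ \frac1{e(T_N^{\mathrm{mov}})}=\frac{(-1)^{(k-1)d/k}}k\;e\big(\Ft^kT^\vee\big)\,e\big(\Ft^kT_\rel^\vee\big). \]
By Theorem~\ref{thm:pairs} for $v/k$, only the top Chern class of $T_\rel$ survives in the last factor. The integral over this locus is therefore
\[ \frac{(-1)^{(k-1)d/k}}k\cdot(-1)^{d/k-1}\,\frac dk\cdot I_{v/k}\Big(D^{(k)}e\big(\Ft^kT^\vee\big)\Big)=(-1)^{d-1}\frac d{k^2}\,I_{v/k}\Big(D^{(k)}e\big(\Ft^kT^\vee\big)\Big). \]
This remains true if $v/k$ is not the class of a sheaf, because then the locus is empty and $n_k<0$. The tangent bundle of $S^{[n_k]}$ is self-dual, so summing over $k$ gives the theorem. \qed

\end{document}
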